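\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sha}{Sha}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Density on isotrivial rational elliptic surfaces]{Rational points on
isotrivial rational elliptic surfaces, without root numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G35; Secondary 14G05, 11G05, 11N36}

\begin{abstract}
We give a short proof of V\'arilly-Alvarado's theorems on the Zariski density
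of rational points on isotrivial rational elliptic surfaces. Like the original
results, ours assume that Tate--Shafarevich groups are finite. A single ratio
of Tamagawa numbers takes the place of the root number formulae and the parity
theorem, and a direct count based on the larger sieve takes the place of
Greaves' theorem on squarefree values of binary forms. One argument covers
sextic twists, quartic twists and approximation on the base.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Diagonal surfaces: a sample result}

The anticanonical pencil of a del Pezzo surface of degree $1$ over $\Q$ has a
rational base point, but it is not known whether the rational points of such a
surface must be Zariski dense. In~\cite{VA}, V\'arilly-Alvarado gave a
conditional answer for a large class of surfaces whose anticanonical pencil is
isotrivial. Here is the most concrete of his results.

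\begin{theorem}[{\cite[Theorem~1.1]{VA}}]
\label{T:diagonal}
Suppose that every elliptic curve over $\Q$ of $j$-invariant $0$ has finite
Tate--Shafarevich group. Let $A$ and $B$ be nonzero integers such that either
$3A/B\notin\Q^{\times2}$, or $\gcd(A,B)=1$ and $9\nmid AB$. Then the surface
\[
w^2=z^3+Ax^6+By^6
\]
in $\PP_\Q(1,1,2,3)$ has a Zariski dense set of rational points.
\end{theorem}

The main theorem of~\cite{VA} allows a general binary sextic in place of
$Ax^6+By^6$. Our purpose is to give a simpler proof of that theorem and of its
companions, all stated in \S\ref{S:results}.

\subsection{The method}

We keep the plan of~\cite{VA}: find two fibers of the elliptic fibration that
look alike at all places but one, and conclude that one of them has odd rank.
In~\cite{VA} this plan rests on three substantial inputs:
\begin{enumerate}
\item closed formulae for root numbers, assembled from work of Rohrlich and
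from the tables of Halberstadt and Rizzo at $2$ and $3$;
\item the parity theorem of Nekov\'a\v r and the Dokchitsers;
\item an asymptotic squarefree sieve, whose error term is a theorem of Greaves.
\end{enumerate}
We use none of them. Every fiber has a rational isogeny of degree $2$ or $3$,
so a formula of Cassels already expresses the parity of its rank by local
factors. These factors are locally constant, and they equal $1$ at primes
$p\ge5$ that divide the twisting parameter at most once. Thus no reciprocity
law intervenes, and the main theorem needs no computation at $2$, $3$ or
$\infty$. As for the sieve, we need only the existence of one value that is
squarefree away from a finite set of primes. We prove this in full, by
considering determinants of pairs of lattice points.

Besides Cassels' theorems and Tate's algorithm, we quote only three textbook
estimates, listed at the start of \S\ref{S:sieve}.

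\subsection*{Outline of the paper}

The statements and the related literature are in \S\ref{S:results}. In
\S\ref{S:flip} we show how to change the parity of the rank, and in
\S\ref{S:sieve} we carry out the sieve. The two are combined in
\S\ref{S:proof}. Theorem~\ref{T:diagonal} is deduced in \S\ref{S:diagonal}.

\section{Main results}
\label{S:results}

Fix $d\in\{2,3\}$. For $\alpha\ne0$ let $E_\alpha$ be the elliptic curve
\[
w^2=z^3+\alpha\quad(d=3),\qquad\qquad w^2=z^3+\alpha z\quad(d=2).
\]
Its $j$-invariant is $0$ or $1728$, respectively. Throughout,
$F\in\Z[x,y]$ is a form of degree $2d$ such that $f(t):=F(t,1)$ has $2d$
distinct complex roots. We write $\Delta$ for the product of the leading
coefficient and the discriminant of $f$, and $\mu_n$ for the group of $n$th
roots of unity.

\subsection{Sextic and quartic twists}

\begin{theorem}
\label{T:main}
Suppose that $\Sha(E_\alpha)$ is finite for all $\alpha\in\Q^\times$, and that
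\begin{equation}
\label{E:field}
\mu_{2d}\nsubseteq\Q[t]/(h)\quad\text{for some irreducible factor $h$ of $f$.}
\end{equation}
Then the surface $X\subseteq\PP_\Q(1,1,2,3)$ defined by
\[
w^2=z^3+F(x,y)\,z^{3-d}
\]
has a Zariski dense set of rational points.
\end{theorem}

For $d=3$ this contains \cite[Theorem~2.1]{VA}. Indeed, a field contains
$\mu_6$ exactly when it contains $\mu_3$, and a repeated factor of $F$ would
make $X$ singular, hence not a del Pezzo surface. For $d=2$ it contains
\cite[Theorem~2.3]{VA}. Both of those theorems also assume that the primitive
part of $F$ has no fixed prime divisor; our proof has no use for this.

\subsection{Approximation on the base}

We obtain Theorem~\ref{T:main} from a statement about the fibers $E_{f(t)}$ of
the associated elliptic surface.

\begin{theorem}
\label{T:approx}
Keep the hypotheses of Theorem~\ref{T:main}, and let $S$ be any finite set of
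places of $\Q$. Then the set of $t\in\Q$ such that $f(t)\ne0$ and
$E_{f(t)}(\Q)$ has odd rank is dense in $\prod_{v\in S}\PP^1(\Q_v)$.
\end{theorem}

This contains \cite[Theorem~2.6]{VA}, in which $S$ must avoid a finite
exceptional set that includes the real place.

\subsection{Related work}

The idea of flipping a sign by inserting the square of one auxiliary prime is
taken from~\cite{VA}, and has a precursor in work of Manduchi~\cite{Man}.
Diao~\cite{Diao} has recently removed the hypothesis on fixed prime divisors,
and has shown that the root numbers of the fibers have an average. His proof
also uses explicit root numbers, the parity theorem and Greaves' sieve. For
$d=2$, Desjardins~\cite{Des} proved Zariski density unconditionally by a
geometric construction.

The use of an isogeny to find the parity of the rank goes back to Birch and
Cassels. Birch and Stephens~\cite{BS} applied it to curves of $j$-invariant $0$
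and $1728$. We follow the account in~\cite[\S1]{Dok}. Proofs of the parity
conjecture go on to compare the resulting local factors with root numbers, and
it is this comparison that we can skip.

Our sieve statement, Proposition~\ref{P:sieve}, is not new: it follows from
Greaves' extension~\cite{Gre} of the sieve of Gouv\^ea and Mazur~\cite{GM}.
Splitting the primes $p$ into ranges, and sieving on the cofactor of $p^2$ when
$p$ is large, are ideas of Hooley~\cite[Chapter~4]{Hoo} and Greaves. For the
largest primes Greaves applies Selberg's sieve on lattices, while
Helfgott~\cite{Hel} obtains sharper bounds from rational points on twists of a
curve of genus~$2$. We apply Gallagher's larger sieve~\cite{Gal}, in the form
for $\PP^1$ found in~\cite{EEHK} and~\cite{Zyw}. Its proof takes a few lines,
and since it sees only determinants, the shape of the lattice plays no role.

\section{Tamagawa numbers and flipping}
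\label{S:flip}

Put $\kappa=-27$ if $d=3$ and $\kappa=-4$ if $d=2$, so that
$\Q(\sqrt\kappa)=\Q(\mu_{2d})$. The points of $E_\alpha$ with $z=0$ generate a
subgroup of order $d$, and the quotient by it is the classical isogeny
$\phi\colon E_\alpha\to E_{\kappa\alpha}$.

Let $\omega=dz/2w$. For a place $v$ of $\Q$ and $\alpha\in\Q_v^\times$, set
\[
C_\infty(\alpha)=\int_{E_\alpha(\R)}|\omega|,\qquad
C_p(\alpha)=c_p(E_\alpha)\,\bigl|\omega/\omega_p^\circ\bigr|_p,\qquad
\lambda_v(\alpha)=\frac{C_v(\kappa\alpha)}{C_v(\alpha)}.
\]
Here $c_p$ is the Tamagawa number and $\omega_p^\circ$ is the invariant
differential of a minimal Weierstrass equation at $p$.

\begin{proposition}[Cassels]
\label{P:Cassels}
Let $\alpha\in\Q^\times$. If $\Sha(E_\alpha)$ and $\Sha(E_{\kappa\alpha})$ are
finite, then
\[
\prod_v\lambda_v(\alpha)\in d^{\,\rk E_\alpha(\Q)}\cdot\Q^{\times2}.
\]
\end{proposition}

\begin{proof}
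Cassels proved that the Tate--Shafarevich group of an elliptic curve has square
order when it is finite~\cite{Cas4}, and that the quantity
\[
\frac{|\Sha(E)|\cdot\Reg(E)\cdot\prod_vC_v}{|E(\Q)_{\mathrm{tors}}|^2}
\]
is then unchanged by a rational isogeny~\cite{Cas8}; see~\cite[\S1.2]{Dok} for
this normalization. Since $\phi$ multiplies the height pairing by $d$, we have
$d^{\,\rk E_\alpha(\Q)}\Reg(E_\alpha)=i^2\Reg(E_{\kappa\alpha})$, where $i$ is
the index of the image of $E_\alpha(\Q)$ in $E_{\kappa\alpha}(\Q)$ modulo
torsion. The result follows.
\end{proof}

\begin{lemma}
\label{L:local}
Let $v$ be a place and let $p\ge5$ be a prime.
\begin{enumerate}
\item The factor $\lambda_v(\alpha)$ depends only on $\alpha$ modulo
$(\Q_v^\times)^{2d}$. In particular, $\lambda_v$ is locally constant.
\item If $v_p(\alpha)\in\{0,1\}$, then $\lambda_p(\alpha)=1$.
\item If $v_p(\alpha)=2$ and $\kappa$ is not a square modulo $p$, then
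$\lambda_p(\alpha)=d^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphism $(z,w)\mapsto(u^2z,u^3w)$ from $E_\alpha$ to
$E_{u^{2d}\alpha}$ pulls $\omega$ back to $u^{-1}\omega$. Hence
\begin{equation}
\label{E:scale}
C_v(u^{2d}\alpha)=|u|_v^{-1}C_v(\alpha),
\end{equation}
which gives (1). In (2) and (3) the equations of $E_\alpha$ and
$E_{\kappa\alpha}$ are minimal at $p$, so
$\lambda_p(\alpha)=c_p(E_{\kappa\alpha})/c_p(E_\alpha)$. For a $p$-adic unit
$u$, Tate's algorithm \cite[IV.9]{Sil} gives the following reduction types and
Tamagawa numbers:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & \alpha=u & \alpha=pu & \alpha=p^2u\\ \hline
d=3 & \mathrm{I}_0,\ \ 1 & \mathrm{II},\ \ 1
    & \mathrm{IV},\ \ 2+\bigl(\frac up\bigr)\\
d=2 & \mathrm{I}_0,\ \ 1 & \mathrm{III},\ \ 2
    & \mathrm{I}_0^*,\ \ 3+\bigl(\frac{-u}p\bigr)
\end{array}
\]
Replacing $u$ by $\kappa u$ affects only the last column. If $\kappa$ is not a
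square modulo $p$, it interchanges $1$ and $3$ there when $d=3$, and $2$ and
$4$ when $d=2$.
\end{proof}

\begin{corollary}[Flipping]
\label{C:flip}
Suppose that $\Sha(E_\alpha)$ is finite for all $\alpha\in\Q^\times$. Let $S$
be a finite set of places containing $2$, $3$ and $\infty$, and let $q\notin S$
be a prime modulo which $\kappa$ is not a square. Let $\alpha_1,\alpha_2$ be
nonzero integers such that
\begin{enumerate}
\item $\lambda_v(\alpha_1)=\lambda_v(\alpha_2)$ for all $v\in S$;
\item $v_q(\alpha_1)=1$ and $v_q(\alpha_2)=2$;
\item neither is divisible by the square of a prime outside $S\cup\{q\}$.
\end{enumerate}
Then exactly one of $E_{\alpha_1}(\Q)$ and $E_{\alpha_2}(\Q)$ has odd rank.
\end{corollary}

\begin{proof}
By Lemma~\ref{L:local},
$\prod_v\lambda_v(\alpha_2)=d^{\pm1}\prod_v\lambda_v(\alpha_1)$. Apply
Proposition~\ref{P:Cassels}.
\end{proof}

\section{Squarefree values by the larger sieve}
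\label{S:sieve}

The letters $p$ and $\ell$ denote primes. We use three classical estimates.

\begin{itemize}
\item (Chebyshev, Mertens.) For $L\ge2$ there are $O(L/\log L)$ primes up to
$L$, and $\sum_{\ell\le L}(\log\ell)/\ell=\log L+O(1)$.
\item (Dedekind \cite[Chapters VI and VIII]{Lang}.) The ring of integers of a
number field $K$ has asymptotically $c_KR$ ideals of norm at most $R$, where
$c_K>0$. Consequently $\zeta_K(s)\sim c_K/(s-1)$ as $s\to1^+$.
\item (Weil \cite[Theorem~5.41]{LN}.) If $\ell$ is odd and $g\in\F_\ell[s]$ is
nonconstant and squarefree, then
$\bigl|\sum_{s\in\F_\ell}\bigl(\frac{g(s)}\ell\bigr)\bigr|
\le(\deg g-1)\sqrt\ell$.
\end{itemize}

\subsection{Square values of a polynomial}

The following lemma is an instance of Gallagher's sieve. What matters is that
the bound does not depend on the size of the coefficients of $g$.

\begin{lemma}
\label{L:larger}
Let $M$ be a positive integer and let $N\ge1$. Let $g\in\Z[s]$ have degree at
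most $6$, and suppose that $g$ is nonconstant and squarefree modulo every
$\ell\nmid M$. Let $\mathcal A$ be a finite set of reduced fractions $k/n$ at
which the value of $g$ is a rational square. If $|kn'-k'n|\le N$ for all
$k/n,\,k'/n'\in\mathcal A$, then $|\mathcal A|\ll N^{2/3}$, with an implied
constant depending only on $M$.
\end{lemma}

\begin{proof}
Put $Z=|\mathcal A|$ and $\ell_0=\max(M,300)$. For $\ell>\ell_0$, each element
of $\mathcal A$ reduces in $\PP^1(\F_\ell)$ either to $\infty$ or to a point
where $g$ is a square. By Weil's bound this leaves at most
\[
1+\tfrac12\bigl(\ell+5\sqrt\ell+6\bigr)\le\tfrac23\ell
\]
possibilities. By Cauchy--Schwarz, at least $3Z^2/(2\ell)-Z$ ordered pairs of
distinct elements of $\mathcal A$ have the same reduction, that is, satisfy
$\ell\mid kn'-k'n$. Multiply the positive integers $|kn'-k'n|$ over all ordered
pairs of distinct elements and take logarithms. For every $L\ge2$ we get
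\[
Z^2\log N\ \ge\sum_{\ell_0<\ell\le L}\Bigl(\frac{3Z^2}{2\ell}-Z\Bigr)\log\ell
\ \ge\ \frac32Z^2(\log L-C)-CZL,
\]
where $C>0$ depends only on $M$. The choice $L=e^{C+1}N^{2/3}$ gives
$\frac32Z^2\le CZL$.
\end{proof}

\subsection{Finding one squarefree value}

\begin{proposition}
\label{P:sieve}
Let $S$ be a finite set of places containing $\infty$ and the primes dividing
$2\cdot3\cdot5\cdot7\cdot\Delta$. For each $v\in S$ let $U_v\subseteq\Q_v$ be a
nonempty open set. Then there is a reduced fraction $m/n$, lying in every
$U_v$, such that $p^2\nmid F(m,n)$ for all $p\notin S$.
\end{proposition}

\begin{proof}
By weak approximation there is a reduced fraction $a/b$ that lies in every
$U_v$ and has $F(a,b)\ne0$. Let $M$ be a power of the product of the primes in
$S$, so large that $(m,n)\equiv(a,b)\bmod M$ implies
\[
m/n\in U_p\quad\text{and}\quad v_p(F(m,n))=v_p(F(a,b))
\qquad\text{for all }p\in S.
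\]
Put $\nu=\prod_{p\in S}p^{v_p(F(a,b))}$. Inside the open cone
$\{(x,y):y>0,\ x/y\in U_\infty\}$ fix a half-open square $Q$ of side $M$, with
sides parallel to the axes. For a large integer $H$, consider the pairs
$(m,n)\equiv(a,b)\bmod M$ in the dilate $HQ$. There are $H^2$ of them, since
each coordinate runs through $H$ consecutive terms of a progression of
difference $M$. They have Euclidean length at most $D$, where $D$ is a constant
multiple of $H$. Implied constants below depend only on $F$, $M$ and $Q$.

We discard the pairs with $p^2\mid F(m,n)$ for some $p\notin S$, and show that
some pair survives. Note that for $p\notin S$:
\begin{itemize}
\item if $p$ divides $F(m,n)$ and $n$, then it divides $m$;
\item $f$ is squarefree of degree $2d$ modulo $p$, so by Hensel's lemma it has
at most $6$ roots modulo $p^2$.
\end{itemize}
Set $P=H^2\sqrt{\log H}$.

\smallskip
\emph{Small primes: $p\le D$.} At most $(H/p+1)^2$ pairs have $p\mid m$ and
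$p\mid n$. For each $n$ prime to $p$, at most $6(H/p^2+1)$ values of $m$ have
$p^2\mid F(m,n)$. So the number of pairs discarded is at most
\[
\sum_{11\le p\le D}\Bigl(\frac{7H^2}{p^2}+O(H)\Bigr)
\le\frac7{10}H^2+O\Bigl(\frac{H^2}{\log H}\Bigr).
\]
The remaining pairs are coprime. Indeed, a common prime factor of $m$ and $n$
is at most $D$, it lies outside $S$ because $\gcd(a,b)=1$, and its square
divides $F(m,n)$. From now on we consider only these pairs.

\smallskip
\emph{Medium primes: $D<p\le P$.} If $p^2\mid F(m,n)$, then $m/n$ is a root of
$f$ modulo $p^2$. Two pairs that give the same root satisfy
$p^2\mid mn'-m'n$ and $|mn'-m'n|\le D^2<p^2$, so they are equal. Each $p$
therefore costs at most $6$ pairs, for a total of
$O(P/\log P)=O(H^2/\sqrt{\log H})$.

\smallskip
\emph{Large primes: $p>P$.} Since $0<|F(m,n)|\ll H^{2d}$, these do not occur
when $d=2$ and $H$ is large. Let $d=3$, and write
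\[
F(m,n)=c\,r\,p^2,\qquad c=\pm\nu,\quad\gcd(r,M)=1,\quad
1\le r\ll H^6/P^2=H^2/\log H.
\]
Then $n$ is prime to $r$, so $m=\tau n+rk$ for integers $k$ and $\tau$ with
$0\le\tau<r$ and $r\mid f(\tau)$.

We first count the pairs with given $c$, $r$ and $\tau$. The fraction $k/n$ is
reduced and determines the pair, and any two such fractions satisfy
\[
|kn'-k'n|=|mn'-m'n|/r\le D^2/r.
\]
The polynomial
\[
g(s)=\frac cr\,f(\tau+rs)\in\Z[s]
\]
takes the square value $(cp/n^3)^2$ at $k/n$. Let $\ell\nmid M$. If
$\ell\nmid r$, then $g$ is squarefree of degree $6$ modulo $\ell$. If
$\ell\mid r$, then $g(s)\equiv g(0)+cf'(\tau)s$, which has degree $1$ modulo
$\ell$ because $\tau$ is a simple root of $f$ modulo $\ell$. As $D^2/r\ge1$ for
large $H$, Lemma~\ref{L:larger} shows that the number of pairs is
\begin{equation}
\label{E:oneclass}
O\bigl(H^{4/3}r^{-2/3}\bigr).
\end{equation}

It remains to sum over $r$ and $\tau$. Write $F=\prod_iF_i$, where the
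$F_i\in\Z[x,y]$ are irreducible over $\Q$, and put $f_i(t)=F_i(t,1)$. Let
$\rho_i(r)$ be the number of roots of $f_i$ modulo $r$ if $\gcd(r,M)=1$, and
$0$ otherwise. Since $\Delta$ is a unit in $\Z[1/M]$, the ring of integers
$\mathcal O_i$ of $\Q[t]/(f_i)$ satisfies
$\mathcal O_i[1/M]=\Z[1/M][t]/(f_i)$. Thus each root counted by $\rho_i(r)$
gives a surjection $\mathcal O_i\to\Z/r\Z$, and the kernels are distinct ideals
of norm $r$. Dedekind's estimate and partial summation give
\begin{equation}
\label{E:roots}
\sum_{r\le R}\rho_i(r)\,r^{-2/3}\ll R^{1/3}\qquad\text{for all }R>0.
\end{equation}
A prime outside $S$ divides at most one of the values $F_i(m,n)$, because $f$
is squarefree modulo that prime. Hence $r=\prod_ir_i$ with pairwise coprime
$r_i\mid F_i(m,n)$, and $r_jp^2\mid F_j(m,n)$ for one index $j$. For fixed $j$
we thus have $r_i\le R_i$, where $R_j$ is a constant times $H^{\deg F_j}/P^2$
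and every other $R_i$ is a constant times $H^{\deg F_i}$. Moreover, $\tau$ is
determined by its residues modulo the $r_i$, which are roots of the respective
$f_i$. By \eqref{E:oneclass} and \eqref{E:roots}, each of the at most $12$
choices of $(c,j)$ accounts for
\[
\ll H^{4/3}\prod_i\ \sum_{r_i\le R_i}\rho_i(r_i)\,r_i^{-2/3}
\ll H^{4/3}\Bigl(\frac{H^6}{P^2}\Bigr)^{1/3}=\frac{H^2}{(\log H)^{1/3}}
\]
pairs.

\smallskip
In all we have discarded at most $(7/10+o(1))H^2$ of the $H^2$ pairs, so some
pair survives when $H$ is large.
\end{proof}

\section{Proof of Theorems~\ref{T:main} and~\ref{T:approx}}
\label{S:proof}

Hypothesis~\eqref{E:field} serves only to supply the prime at which we flip.
The next lemma is a special case of Bauer's theorem; the standard argument for
it is short enough to include.

\begin{lemma}
\label{L:prime}
If \eqref{E:field} holds, then there are infinitely many primes $q$ modulo
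which $f$ has a root and $\kappa$ is not a square.
\end{lemma}

\begin{proof}
Let $K=\Q[t]/(h)$, so that $K(\sqrt\kappa)$ is a quadratic extension of $K$. In
any number field, Dedekind's estimate and the Euler product show that the sum of
$(\mathrm N\mathfrak q)^{-s}$ over the primes $\mathfrak q$ of degree $1$ is
$-\log(s-1)+O(1)$ as $s\to1^+$. If $\kappa$ were a square modulo all but
finitely many degree $1$ primes of $K$, then all but finitely many of them
would split in $K(\sqrt\kappa)$. The sum for that field would then be at least
$-2\log(s-1)+O(1)$, which is absurd. So $\kappa$ is a nonsquare modulo
infinitely many degree $1$ primes of $K$. If such a prime lies over
$q\nmid\Delta$, the class of $t$ reduces to a root of $f$ in $\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:approx}]
Given nonempty open sets $U_v\subseteq\Q_v$ for $v\in S$, we must find a fiber
of odd rank above a rational number lying in all of them. We may enlarge $S$ so
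that it contains $\infty$ and the primes dividing $210\Delta$. By
Lemma~\ref{L:local}(1), we may shrink each $U_v$ so that $f$ has no zero on it
and $\lambda_v\circ f$ is constant on it.

Choose $q\notin S$ as in Lemma~\ref{L:prime}. The root of $f$ modulo $q$ is
simple, so it lifts to a root $\theta\in\Z_q$ with $f'(\theta)\in\Z_q^\times$.
For $e=1,2$, the open set
\[
V_e=\{t\in\Z_q: v_q(f(t))=e\}
\]
contains $\theta+q^e$. Apply Proposition~\ref{P:sieve} to $S\cup\{q\}$, with
the sets $U_v$ for $v\in S$ and the set $V_e$ at $q$. We obtain a reduced
fraction $t_e=m_e/n_e$, and $q\nmid n_e$ because $t_e\in\Z_q$. Put
\[
\alpha_e=F(m_e,n_e)=n_e^{2d}f(t_e).
\]
Then $E_{\alpha_e}\cong E_{f(t_e)}$ and
$\lambda_v(\alpha_e)=\lambda_v(f(t_e))$ for all $v$, so $\alpha_1$ and
$\alpha_2$ satisfy the three conditions of Corollary~\ref{C:flip}. Hence one of
$E_{f(t_1)}$ and $E_{f(t_2)}$ has odd rank.
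\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:approx} with $S=\{\infty\}$, the group $E_{f(t)}(\Q)$ is
infinite for infinitely many $t\in\Q$. The maps $(z,w)\mapsto[t:1:z:w]$ show
that the Zariski closure of $X(\Q)$ contains infinitely many curves. As $X$ is
an irreducible surface, this closure is $X$.
\end{proof}

\section{Diagonal surfaces}
\label{S:diagonal}

Let $d=3$ and $f(t)=At^6+B$. The first case of Theorem~\ref{T:diagonal} follows
from Theorem~\ref{T:main}. In the second case \eqref{E:field} fails, but fibers
of odd rank can be written down without a sieve.

\begin{proof}[Proof of Theorem~\ref{T:diagonal}]
Suppose that $3A/B$ is not a square, and let $\gamma^2=-B/A$. Then
$\sqrt{-3}\notin\Q(\gamma)$. The cubic $t^3-\gamma$ has a root $\xi$ of odd
degree over $\Q(\gamma)$, so $\sqrt{-3}\notin\Q(\xi)$. Since $f(\xi)=0$,
condition~\eqref{E:field} holds and Theorem~\ref{T:main} applies.

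Now suppose that $3A/B$ is a square, $\gcd(A,B)=1$ and $9\nmid AB$. Exchanging
$x$ and $y$ if necessary, we have $A=3\varepsilon a^2$ and $B=\varepsilon b^2$,
where $\varepsilon=\pm1$ and $a,b$ are coprime integers prime to $3$. For a
large positive integer $i$, put
\[
t=2^{-\varepsilon i}/3,\qquad\alpha=f(t)=\varepsilon(3a^2t^6+b^2).
\]
We compute each $\lambda_v(\alpha)$, using Lemma~\ref{L:local}(1) to remove
sixth powers.

\emph{Primes $p\ge5$.} If $-3$ is a square modulo $p$, then
$\kappa=(\sqrt{-3})^6$ is the sixth power of a $p$-adic unit, and
$\lambda_p(\alpha)=1$ by~\eqref{E:scale}. Otherwise $\alpha$ is a $p$-adic
unit, because $at^3$ and $b$ are not both divisible by $p$. Again
$\lambda_p(\alpha)=1$.

\emph{The prime $2$.} For large $i$, the class of $\alpha$ modulo
$(\Q_2^\times)^6$ is that of $3a^2$ if $\varepsilon=1$ and that of $-b^2$ if
$\varepsilon=-1$. It is therefore represented by $4^ku$, with $k\in\{0,1,2\}$
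and $u\equiv3\bmod4$. Translating $w$ by $2^k$ puts $E_{4^ku}$ in the form
\[
w^2+2^{k+1}w=z^3+4^k(u-1),\qquad v_2\bigl(4^k(u-1)\bigr)=2k+1.
\]
By Tate's algorithm this equation is minimal. For $k=0,1,2$ its type is
$\mathrm{II}$, $\mathrm I_0^*$, $\mathrm{II}^*$ and its Tamagawa number is $1$,
$2$, $1$, respectively. The same holds with $-27u\equiv3\bmod 4$ in place of
$u$, so $\lambda_2(\alpha)=1$.

\emph{The prime $3$.} We have $3^6\alpha=3u$ with $u\in\Z_3$ and
$u\equiv\varepsilon\bmod3$. The equations of $E_{3u}$ and $E_{-81u}$ are
minimal, of types $\mathrm{II}$ and $\mathrm{IV}^*$, with Tamagawa numbers $1$
and $2+\bigl(\frac{-u}3\bigr)$. So $\lambda_3(\alpha)$ is $1$ if
$\varepsilon=1$ and $3$ if $\varepsilon=-1$.

\emph{The real place.} The isogeny
$\phi(z,w)=\bigl(z+4\alpha z^{-2},\,w(1-8\alpha z^{-3})\bigr)$ pulls $\omega$
back to $\omega$. On real points it is a covering of one circle by another. Its
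degree is the number of real points in its kernel, namely $3$ if $\alpha>0$ and
$1$ if $\alpha<0$. So $\lambda_\infty(\alpha)$ is $1/3$ if $\varepsilon=1$ and
$1$ if $\varepsilon=-1$.

Altogether $\prod_v\lambda_v(\alpha)=3^{-\varepsilon}$. By
Proposition~\ref{P:Cassels}, the fiber $E_{f(t)}$ has odd rank for every large
$i$, and density follows as in the proof of Theorem~\ref{T:main}.
\end{proof}

\begin{thebibliography}{EEHK09}

\bibitem[BS66]{BS}
B.~J. Birch and N.~M. Stephens, \emph{The parity of the rank of the
Mordell--Weil group}, Topology \textbf{5} (1966), 295--299.

\bibitem[Cas62]{Cas4}
J.~W.~S. Cassels, \emph{Arithmetic on curves of genus 1. IV. Proof of the
Hauptvermutung}, J. Reine Angew. Math. \textbf{211} (1962), 95--112.

\bibitem[Cas65]{Cas8}
J.~W.~S. Cassels, \emph{Arithmetic on curves of genus 1. VIII. On conjectures
of Birch and Swinnerton-Dyer}, J. Reine Angew. Math. \textbf{217} (1965),
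180--199.

\bibitem[Des19]{Des}
J.~Desjardins, \emph{On the density of rational points on rational elliptic
surfaces}, Acta Arith. \textbf{189} (2019), 109--146; arXiv:1702.01684.

\bibitem[Dia26]{Diao}
Y.~Diao, \emph{Average root numbers in two isotrivial families of elliptic
curves}, preprint (2026), arXiv:2608.10702.

\bibitem[Dok13]{Dok}
T.~Dokchitser, \emph{Notes on the parity conjecture}, in Elliptic curves,
Hilbert modular forms and Galois deformations, Birkh\"auser, 2013;
arXiv:1009.5389.

\bibitem[EEHK09]{EEHK}
J.~S. Ellenberg, C.~Elsholtz, C.~Hall and E.~Kowalski, \emph{Non-simple abelian
varieties in a family: geometric and analytic approaches}, J. London Math. Soc.
(2) \textbf{80} (2009), 135--154.

\bibitem[Gal71]{Gal}
P.~X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem[GM91]{GM}
F.~Gouv\^ea and B.~Mazur, \emph{The square-free sieve and the rank of elliptic
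curves}, J. Amer. Math. Soc. \textbf{4} (1991), 1--23.

\bibitem[Gre92]{Gre}
G.~Greaves, \emph{Power-free values of binary forms}, Quart. J. Math. Oxford
(2) \textbf{43} (1992), 45--65.

\bibitem[Hel04]{Hel}
H.~A. Helfgott, \emph{On the square-free sieve}, Acta Arith. \textbf{115}
(2004), 349--402.

\bibitem[Hoo76]{Hoo}
C.~Hooley, \emph{Applications of sieve methods to the theory of numbers},
Cambridge University Press, 1976.

\bibitem[Lan94]{Lang}
S.~Lang, \emph{Algebraic number theory}, 2nd ed., Springer, 1994.

\bibitem[LN97]{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge
University Press, 1997.

\bibitem[Man95]{Man}
E.~Manduchi, \emph{Root numbers of fibers of elliptic surfaces}, Compositio
Math. \textbf{99} (1995), 33--58.

\bibitem[Sil94]{Sil}
J.~H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves},
Springer, 1994.

\bibitem[VA11]{VA}
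A.~V\'arilly-Alvarado, \emph{Density of rational points on isotrivial rational
elliptic surfaces}, Algebra Number Theory \textbf{5} (2011), 659--690;
arXiv:0911.3881.

\bibitem[Zyw10]{Zyw}
D.~Zywina, \emph{Hilbert's irreducibility theorem and the larger sieve},
preprint (2010), arXiv:1011.6465.

\end{thebibliography}

\end{document}
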